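\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newtheorem*{haupt}{Theorem}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Zp}{{\mathbb Z}_p}
\newcommand{\Qb}{\overline{\mathbb Q}_p}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\End}{{\rm End}}
\newcommand{\Orb}{{\rm Orb}}
\newcommand{\spe}{{\rm sp}}

\title{On the $p$-adic closure of isogeny orbits in semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a semiabelian variety over $\Qb$, let $Z$ be a closed subvariety of positive codimension in $G_{{\mathbb C}_p}$ and let $\Gamma\subset G(\Qb)$ be a subgroup of finite rank. We prove that the orbit of $Z+\Gamma$ under all isogenies of $G$ and their inverses is nowhere dense in $G({\mathbb C}_p)$. Nothing is assumed about the reduction of $G$ or the degrees of the isogenies. This establishes the semiabelian analogue of the nowhere density conjecture for Hecke orbits in Shimura varieties. The proof has two parts. (I) We construct Galois orbits which approximate a translate of any given finite set. (II) We bound an equation of $Z$ from below along an arbitrary sequence of isogenies.
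\end{abstract}

\begin{center}{\bf Introduction}\end{center}

{\bf (a)} Let $G$ be a semiabelian variety over $\Qb$, let $Z\ne G_{{\mathbb C}_p}$ be a closed subvariety of $G_{{\mathbb C}_p}$ and let $\Gamma\subset G(\Qb)$ be a subgroup of finite rank. We study the {\it isogeny orbit}
$$\Orb(Z,\Gamma)=\{x\in G({\mathbb C}_p)\ |\ \alpha(x)\in\beta(Z({\mathbb C}_p))+\Gamma\mbox{ for some isogenies }\alpha,\beta:G\to G\}.$$
It plays for $G$ the role which the Hecke orbit of a subvariety plays for a Shimura variety (cf. \cite{pink} for this dictionary). It is stable under translation by torsion points, so its complex counterpart is dense as soon as it is non-empty. In the $p$-adic topology the opposite happens.

\begin{haupt} The closure of $\Orb(Z,\Gamma)$ in $G({\mathbb C}_p)$ has empty interior.
\end{haupt}

Theorem \ref{global} below is more general. There $Z$ may also run through an algebraic family, with parameters in an infinite extension such as the maximal abelian or the maximal tamely ramified extension of a $p$-adic field.

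{\bf (b)} Maulik and Poonen \cite{mp} proved that the locus where the Picard number jumps in a family with good reduction is $p$-adically nowhere dense. A folklore conjecture, formulated by Fu in \cite{fu1} Conjecture 1.3, predicts the same for the Hecke orbit of any subvariety of positive codimension in a Shimura variety of Hodge type. Fu \cite{fu3} proved this statement for the projective unitary Shimura varieties which Varshavsky uniformized by products of Drinfel'd spaces. Her argument needs a quasi-compact subspace and a proper group action. In \cite{fu2} she showed that without quasi-compactness an analytic curve can have a dense orbit. In our situation neither hypothesis is available: the logarithm of $Z$ is in general unbounded, and $(\End(G)\otimes\Qp)^{\times}$ does not act properly on the Lie algebra.

For semiabelian varieties the closest earlier result known to us is Scanlon's theorem \cite{scan} on the conjecture of Tate and Voloch \cite{tv}. Applied to the translates of $Z$, it shows that $Z({\mathbb C}_p)+G_{\rm tors}$ is closed, hence nowhere dense by Baire's theorem. Isogeny orbits need not be closed, and we know of no earlier treatment even of the union of the sets $[p^n](Z)$.

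We stress two limitations. We prove the semiabelian analogue of the conjecture, not the conjecture for Shimura varieties itself, because our argument uses a group law on residue discs. Also $G$ and $\Gamma$, though not $Z$, must be algebraic over $\Qp$.

{\bf (c)} After a translation the problem takes place in the formal group $H$ of $G$, and then in its universal cover $\tH$, on which isogenies are invertible. Suppose that the orbit is dense in a ball of $\tH$. Different points of the ball are then approximated by different members of the orbit, and the first task is to pass to a single member. We construct a point $\xi$ of the ball whose Galois conjugates approximate $\xi+S$, where $S$ is any prescribed finite set. A member of the orbit which passes near $\xi$ must nearly pass through all these conjugates. The construction rests on the vanishing of Galois cohomology over deeply ramified fields, due to Tate \cite{tate} and to Coates and Greenberg \cite{cg}.

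The second task is to show that no sequence of members can fill up a ball in this way. Their degrees are unbounded, since an isogeny may expand some directions and contract others at unrelated rates. We write a sequence of quasi-isogenies as a combination of fixed endomorphisms whose scalar coefficients have very different sizes. In characteristic $p$ a large scalar acts like a large root of Frobenius. So the pulled back equation of $Z$ becomes a fixed power series, with parameters in a noetherian ring, evaluated at several groups of variables whose valuations live on different scales. We freeze these groups one after the other.

Separating variables by powers of Frobenius is an idea which appears in Chai's rigidity theorem \cite{chai}. Tilting was applied to problems of Tate--Voloch type by Xie \cite{xie}. The use of noetherianity to control a family of power series by finitely many coefficients is familiar from \cite{dd}.

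{\bf (d)} Section \ref{cover} collects what we need about $\tH$. The Galois orbits are constructed in section \ref{orbits}, and the lower bound is proved in section \ref{bound}. In section \ref{main} we combine the two and draw some consequences. The estimate for power series in several scales does not involve isogenies, and it is proved in the appendix section \ref{scales}.\\

{\it Notations:} Let $C={\mathbb C}_p$, with valuation $v$ normalized by $v(p)=1$, valuation ring $\OO$ and maximal ideal $\mm$. Let $C^{\flat}\supset\OO^{\flat}\supset\mm^{\flat}$ be its tilt \cite{sch}, with valuation again denoted by $v$. Let $K\subset C$ be a finite extension of $\Qp$ with uniformizer $\pi$ and residue field $k$, and let $\breve K$ be the completion of its maximal unramified extension. We write $\Gal_F$ for the absolute Galois group of a field $F$. For $\varpi\in\OO^{\flat}$ with $v(\varpi)=v(\pi)$ there is a canonical $\overline{k}$-linear identification $\OO/\pi=\OO^{\flat}/\varpi$. The sign $\equiv$ denotes equality in this ring.

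For a vector, $v$ denotes the minimum of the valuations of its entries. For a power series with bounded coefficients, $v$ denotes the infimum of the valuations of its coefficients. The {\it order} of a power series over $\OO$ or $\OO^{\flat}$ is the least degree of a monomial whose coefficient is a unit (or $\infty$ if there is none).

\section{The universal cover of a formal group}
\label{cover}

Let $H$ be a commutative formal group over $\OO_K$ of dimension $d\ge1$ and of finite height, with coordinates $y=(y_1,\ldots,y_d)$. Thus $H(\OO)=\mm^d$. Let $X=H\otimes k$, and let $E=\End(H)\otimes{\mathbb Q}$, a finite dimensional $\Qp$-algebra. We put
$$\tH=X(\OO^{\flat})=(\mm^{\flat})^d,\qquad U_r=\{\xi\in\tH\ |\ v(\xi)>r\}\quad(r>0).$$
On $\tH$ the signs $+$ and $-$ refer to the group law. The $U_r$ are open $\Gal_K$-stable subgroups. They form a basis of neighbourhoods of $0$ and they exhaust $\tH$.

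If $\iota$ is an isogeny of formal groups over $\overline{k}$, there is an isogeny $\iota'$ such that $\iota'\circ\iota$ is a power of the relative Frobenius. The same applies to $\iota'$. As $\OO^{\flat}$ is perfect, it follows that $\iota$ induces a homeomorphism on $\OO^{\flat}$-valued points. Multiplication by $p$ moreover factors through Frobenius, so for some $a\ge1$ we have
\begin{gather}p\,v(\xi)\le v(p\xi)\le p^a\,v(\xi)\qquad(\xi\in\tH).\label{pval}\end{gather}
In particular $\tH$ is an $E$-module, and $E^{\times}$ acts by homeomorphisms which commute with $\Gal_K$.

\begin{lem}\label{theta} There is a continuous, open and surjective homomorphism $\theta:\tH\to H(\OO)$ which commutes with $\End(H)$ and $\Gal_K$ and satisfies $\theta(\xi)\equiv\xi$.
\end{lem}

{\sc Proof:} Form inverse limits along multiplication by $p$. The reduction maps
$$\varprojlim H(\OO)\longrightarrow\varprojlim X(\OO/\pi)\longleftarrow\varprojlim X(\OO^{\flat})=\tH$$
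are bijective (cf. \cite{sw} Proposition 3.1.3). Indeed, in both cases the inverse sends $(z_n)_n$ to $(\lim_j[p^j]\hat z_{n+j})_n$, where the $\hat z_n$ are arbitrary lifts. Let $\theta$ be the projection to the zeroth term. It is surjective because $[p]$ is surjective on $H(\OO)$.

Let $0<r<v(\pi)$. The congruence $\theta(\xi)\equiv\xi$ shows that $\theta(U_r)$ is the ball $B=\{z\ |\ v(z)>r\}$. Hence $\theta(p^nU_r)=[p^n]B$. The groups $p^nU_r$ and $[p^n]B$ form bases of open neighbourhoods of $0$ in $\tH$ and in $H(\OO)$. So $\theta$ is continuous and open.\hfill$\Box$\\

By the Dieudonn\'e--Manin classification \cite{manin} we can fix formal group laws $X_1,\ldots,X_l$ over ${\mathbb F}_p$, integers $b,h_1,\ldots,h_l\ge1$ and an isogeny
$$\iota=(\iota_1,\ldots,\iota_l):X\longrightarrow X_1\times\ldots\times X_l$$
over $\overline{k}$, such that $[p^b]$ on $X_j$ raises all coordinates to the power $p^{h_j}$. Thus, with roots taken coordinatewise,
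\begin{gather}\iota_j(p^{-bn}\xi)=\iota_j(\xi)^{1/p^{h_jn}}\qquad(\xi\in\tH,\ n\ge0).\label{root}\end{gather}

\begin{lem}\label{expand} Any sequence $(e_m)_m$ in $E$ has a subsequence along which
$$e_m=p^{-n_0}(\phi_0+\psi_m)+\sum_{i=1}^qu_{i,m}\,p^{-bn_{i,m}}\,\phi_i.$$
Here $q\ge0$, $n_0\ge0$ and $\phi_0,\ldots,\phi_q\in\End(H)$ do not depend on $m$. The $\psi_m\in\End(H)$ tend to $0$, the $u_{i,m}\in\Zp^{\times}$ tend to $1$, and the integers $n_{i,m}$ and $n_{i,m}-n_{i+1,m}$ tend to $+\infty$.
\end{lem}

{\sc Proof:} If the sequence is bounded, take a convergent subsequence and $q=0$. Otherwise let $n_{1,m}$ be the least integer with $p^{bn_{1,m}}e_m\in\End(H)$. Along a subsequence $n_{1,m}\to\infty$, and $p^{bn_{1,m}}e_m$ tends to some $\phi_1\ne0$ in the $\Qp$-span of the $e_m$. Choose a linear form $\lambda$ on this span with $\lambda(\phi_1)=1$ and put $u_{1,m}=\lambda(p^{bn_{1,m}}e_m)$. Then $u_{1,m}\to1$. The elements $e'_m=e_m-\lambda(e_m)\phi_1$ span a space of smaller dimension, and $p^{bn_{1,m}}e'_m\to0$. Repeat the procedure with $(e'_m)_m$. The last limit ensures that $n_{1,m}-n_{2,m}\to\infty$.\hfill$\Box$

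\section{Large Galois orbits}
\label{orbits}

Let us call a Galois extension $L/K$ {\it small} if there is an integer $\rho$ such that every closed pro-$p$ subgroup of $\Gal(L/K)$ is topologically generated by $\rho$ elements.

A $p$-adic Lie extension is small, because compact $p$-adic Lie groups have finite rank \cite{ddms}. The maximal tamely ramified extension is small, because the pro-$p$ subgroups of its Galois group are procyclic. The compositum of two small extensions is small, with the sum of the two bounds. In particular $K^{\rm ab}/K$ is small. If $L/K$ is small and $K'/K$ is finite, then $LK'/K'$ is small with the same bound.

\begin{lem}\label{vanish} Let $L'$ be an algebraic extension of $K(\mu_{p^{\infty}})$ and let $0<r<r'$. Then $H^1(\Gal_{L'},U_r/U_{r'})=0$.
\end{lem}

{\sc Proof:} This is the classical trace argument, cf. \cite{tate}, \cite{cg}. By d\'evissage we may assume $r'\le2r$. Then the group law on the discrete module $U_r/U_{r'}$ is coordinatewise addition, and it suffices to treat one coordinate.

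The completion of $L'$ is a perfectoid field. Its tilt $F$ is perfect, $\Gal_F=\Gal_{L'}$, and $\overline F$ is dense in $C^{\flat}$ (\cite{sch} section 3). So a cocycle is represented by elements $c_{\sigma}$ of a finite Galois extension $F'/F$, indexed by $\sigma\in\Gal(F'/F)$, with
$$v(c_{\sigma})>r,\qquad v(c_{\sigma\tau}-c_{\sigma}-\sigma c_{\tau})>r'.$$
These finitely many inequalities remain true if $r$ and $r'$ are increased by a small $\epsilon>0$. Choose $t\in F'$ of trace $1$. Its $p$-power roots also have trace $1$, so we may assume $v(t)>-\epsilon$. Then $x=-\sum_{\tau}c_{\tau}\,\tau(t)$ satisfies $v(x)>r$ and $v(\sigma x-x-c_{\sigma})>r'$ for all $\sigma$.\hfill$\Box$

\begin{pro}\label{lever} Let $L/K$ be small with $\mu_{p^{\infty}}\subset L$, let $L'/L$ be finite, let $0<r<r'$ and let $S\subset U_r$ be a finite set. There is a $\xi\in U_r$ such that for every $\eta\in S$ some $\sigma\in\Gal_{L'}$ satisfies
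$$\sigma\xi\in\xi+\eta+U_{r'}.$$
\end{pro}

{\sc Proof:} By (\ref{pval}) the subgroup $\Phi$ of $U_r/U_{r'}$ generated by $S$ is a finite $p$-group. We are free to enlarge $L'$. So we may assume that $\Gal_{L'}$ acts trivially on $\Phi$, and that $L'=LK'$ for a finite extension $K'/K$ with $[K':\Qp]\ge\rho+|S|$.

By local class field theory $K'$ has a Galois extension $M$ with group $\Zp^{[K':\Qp]}$. The group $\Gal(M\cap L'/K')$ is a pro-$p$ quotient of $\Gal(L'/K')$. Hence it is a quotient of a Sylow $p$-subgroup, and it is generated by $\rho$ elements. Therefore
$$\Gal(ML'/L')\cong\Gal(M/M\cap L')$$
is a free $\Zp$-module of rank at least $|S|$. We obtain a continuous surjective homomorphism $\chi:\Gal_{L'}\to\Phi$. It is a cocycle with values in $U_r/U_{r'}$. By Lemma \ref{vanish} there is a $\xi\in U_r$ such that $\chi(\sigma)$ is the class of $\sigma\xi-\xi$ for all $\sigma$.\hfill$\Box$

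\section{A lower bound along sequences of isogenies}
\label{bound}

Fix a finite dimensional $K$-subspace $V$ of $\OO_K[[y]][1/p]$. We regard the elements of $V\otimes_KC$ as power series with bounded coefficients. For $f\in V\otimes_KC$ and $e\in E^{\times}$ we put
$$f^e(\xi)=f(\theta(e\xi))\quad(\xi\in\tH),\qquad\quad v_r(f^e)=\inf_{\xi\in U_r}v(f^e(\xi)).$$
The set $\theta(eU_r)$ is open in $\mm^d$, so $v_r(f^e)$ is finite if $f\ne0$.

\begin{pro}\label{lower} Let $r>0$ and let $U\subset U_r$ be open and non-empty. For $m\in{\mathbb N}$ let $e_m\in E^{\times}$, $0\ne f_m\in V\otimes_KC$ and $\xi_m\in U_r$ be given. Then there are a non-empty open subset $O\subset U$ and a constant $c$ such that, for infinitely many $m$,
$$v(f_m^{e_m}(\xi_m+\eta))\le v_r(f_m^{e_m})+c\qquad\mbox{for all }\eta\in O.$$
\end{pro}

{\sc Proof:} We pass to subsequences without further mention, and we write $e_m$ as in Lemma \ref{expand}.

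{\it Step 1: a universal power series.} By (\ref{pval}) and Lemma \ref{theta}, the numbers $v(\theta(p^{-n_0}\xi))$ for $\xi\in U_r$ have a positive lower bound. Choose a root $\kappa$ of $\pi$ whose valuation is smaller than this bound, and let $R=\OO_{\breve K}[\kappa]$. For $\xi\in U_r$ define points of $\mm^d$ by
$$s(\xi)=\kappa^{-1}\theta(p^{-n_0}\xi),\qquad Y_{i,m}(\xi)=\theta(u_{i,m}p^{-bn_{i,m}}\xi)\quad(1\le i\le q).$$

Let $\log$ and $\exp$ be the logarithm and the exponential of $H$. As formal power series we have $\psi_m=\exp\circ\,d\psi_m\circ\log$, and the tangent matrices $d\psi_m$ tend to $0$. Let $s,Y_1,\ldots,Y_q$ be $d$-tuples of indeterminates and let $\Lambda$ be a $d\times d$ matrix of indeterminates. The series $\log(\kappa s)$ has bounded coefficients, and $\exp$ converges near $0$. So for a sufficiently large integer $M$ the series $\exp(p^M\Lambda\log(\kappa s))$ has coefficients in $R$.

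Choose a basis $F_1,\ldots,F_n\in\OO_K[[y]]$ of $V$. Let $A=R[[\lambda_1,\ldots,\lambda_n,\Lambda]]$, a noetherian ring, and define $g\in A[[s,Y]]$ by
$$g=\sum_{\mu=1}^n\lambda_{\mu}F_{\mu}\Big(\phi_0(\kappa s)+_H\exp(p^M\Lambda\log(\kappa s))+_H\phi_1(Y_1)+_H\ldots+_H\phi_q(Y_q)\Big).$$
After multiplying $f_m$ by a constant we may assume that its coordinates with respect to the $F_{\mu}$ lie in $\mm$. For large $m$ the entries of $p^{-M}d\psi_m$ lie in $\mm$ as well. Substituting these values for the $\lambda_{\mu}$ and for $\Lambda$ defines a homomorphism $\spe_m:A\to\OO$. The series $g_m=\spe_m(g)$ satisfies
$$g_m(s(\xi),Y_{1,m}(\xi),\ldots,Y_{q,m}(\xi))=f_m^{e_m}(\xi)\qquad(\xi\in U_r).$$
Hence $g_m\ne0$ and $v(g_m)\le v_r(f_m^{e_m})$. It is therefore enough to find $O$ and $c$ with
\begin{gather}v(f_m^{e_m}(\xi_m+\eta))\le v(g_m)+c\qquad(\eta\in O).\label{goal}\end{gather}

{\it Step 2: passage to the coordinates of the $X_j$.} Lift each $\iota_j$ to a tuple $T_j$ of power series over $\OO_{\breve K}$ without constant terms. Let $t=(t_{ij})$ be new tuples of indeterminates. Since $\iota$ is an isogeny, the substitution $t_{ij}=T_j(Y_i)$ makes $R[[Y]]$ a finite module over $R[[t]]$. This module is free, because both rings are regular local of the same dimension. Let $\omega_1,\ldots,\omega_{\delta}$ be a basis. It is also a basis of $A[[s,Y]]$ over $A[[s,t]]$, and it reduces to a basis of $\overline{k}[[s,Y]]$ over $\overline{k}[[s,t]]$.

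Write $g=\sum_{\nu}g^{(\nu)}\omega_{\nu}$ with $g^{(\nu)}\in A[[s,t]]$. Let $\Omega_{\nu}$ be the matrix of multiplication by $\omega_{\nu}$. Consider the norm
$$N=\det\Big(\sum_{\nu}g^{(\nu)}\Omega_{\nu}\Big)\in A[[s,t]],\qquad N_m=\spe_m(N).$$
As $A$ is noetherian, among the coefficients of the series $\spe_m(g^{(\nu)})$ there is one, say $z_m$, of least valuation. The reduction of $z_m^{-1}g_m$ is a non-zero element of the domain $\overline{k}[[s,Y]]$. Its norm is then non-zero, and this norm is the reduction of $z_m^{-\delta}N_m$. Thus
\begin{gather}v(g_m)=v(z_m),\qquad v(N_m)=\delta\,v(g_m).\label{norm1}\end{gather}

Now evaluate at a point $(s,Y)$ with coordinates in $\mm$. The matrix $\sum_{\nu}\spe_m(g^{(\nu)})\Omega_{\nu}$ then has $g_m(s,Y)$ as an eigenvalue. Its entries, and hence all its eigenvalues, have valuation at least $v(z_m)$. Therefore
\begin{gather}v\big(N_m(s,(T_j(Y_i))_{i,j})\big)\ge v(g_m(s,Y))+(\delta-1)\,v(g_m).\label{norm2}\end{gather}

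{\it Step 3: the scales.} We use the terminology of section \ref{scales}. We have $s(\xi_m+\eta)=s(\xi_m)\oplus s(\eta)$ for the formal group law $s\oplus s'=\kappa^{-1}(\kappa s+_H\kappa s')$ over $R$. The map $s$ is continuous and open. By Lemma \ref{examples} (a), the maps $\eta\mapsto s(\xi_m+\eta)$ on $U$ move at scale $1$.

Next put $t_{ij,m}(\eta)=T_j(Y_{i,m}(\xi_m+\eta))$. By Lemma \ref{theta} and formula (\ref{root}),
\begin{gather}t_{ij,m}(\eta)\equiv\Big(\iota_j(u_{i,m}\xi_m)+_{X_j}\iota_j(u_{i,m}\eta)\Big)^{1/p^{h_jn_{i,m}}}.\label{tij}\end{gather}
We may assume that for any two pairs $(i,j)$ and $(i',j')$ the difference $h_jn_{i,m}-h_{j'}n_{i',m}$ either is constant or tends to $+\infty$ or to $-\infty$. Call the pairs equivalent in the first case.

Let $P$ be an equivalence class. Since $|n_{i,m}-n_{i',m}|\to\infty$ for $i\ne i'$, each index $j$ occurs at most once in $P$. Hence the map $\eta\mapsto(\iota_j(\eta))_{(i,j)\in P}$ is the homeomorphism $\iota$ followed by a projection, so it is continuous and open. By (\ref{pval}) and $u_{i,m}\to1$, it is the uniform limit on $U$ of the maps $\eta\mapsto(\iota_j(u_{i,m}\eta))_{(i,j)\in P}$. Put $k_m(P)=\max_{(i,j)\in P}h_jn_{i,m}$. Formula (\ref{tij}) and both parts of Lemma \ref{examples} show that the maps $(t_{ij,m})_{(i,j)\in P}$ move at scale $p^{-k_m(P)}$.

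All $k_m(P)$ tend to infinity, and so do their distances for different classes $P$. So Theorem \ref{many} applies to $N$, with $s$ as the first group of variables and one further group for each class. It gives $O$ and $c$ with
$$v\big(N_m(s(\xi_m+\eta),(t_{ij,m}(\eta))_{i,j})\big)\le v(N_m)+c\qquad(\eta\in O).$$
Together with (\ref{norm1}) and (\ref{norm2}) this proves (\ref{goal}).\hfill$\Box$

\section{Isogeny orbits}
\label{main}

We keep $H$ and $V$ as before.

\begin{satz}\label{local} Let $L/K$ be small and let $W\subset C$ be a finite dimensional $L$-subspace. Then
$$\Sigma=\{\xi\in\tH\ |\ f^e(\xi)=0\mbox{ for some }e\in E^{\times}\mbox{ and some }0\ne f\in V\otimes_KW\}$$
is nowhere dense in $\tH$.
\end{satz}

{\sc Proof:} Enlarging $L$ and $W$, we may assume that $\mu_{p^{\infty}}\subset L$ and that $W$ has a finite basis $w_1,\ldots,w_n$ over the fixed field $L_0$ of $\Gal_L$ in $C$. Suppose that $\Sigma$ is dense in a coset $\xi_0+U$ with $U=U_{r_1}$. Choose $r>0$ with $\xi_0+U\subset U_r$ and $U\subset U_r$.

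We first bound the effect of $\Gal_L$ on the equations. The vectors $(\tau w_1,\ldots,\tau w_n)$ with $\tau\in\Gal_L$ span $C^n$. Otherwise take a linear relation satisfied by all of them, with as few non-zero coefficients as possible and with one coefficient equal to $1$. By minimality it is $\Gal_L$-invariant, which contradicts the linear independence of the $w_j$ over $L_0$. So there are $\tau_1,\ldots,\tau_n\in\Gal_L$ with $\det(\tau_iw_j)\ne0$.

Write $f\in V\otimes_KW$ as $\sum_jw_jf_j$ with $f_j\in V\otimes_KL_0$. Each $f_j$ is then a linear combination of the $\tau_if$ with coefficients independent of $f$. For $\sigma\in\Gal_L$ we have
\begin{gather}(\sigma f)^e(\sigma\xi)=\sigma(f^e(\xi)),\label{equiv}\end{gather}
and therefore $v_r((\sigma f)^e)=v_r(f^e)$. It follows that $v_r(f_j^e)\ge v_r(f^e)-c_0$, with $c_0$ independent of $f$ and $e$. Hence
\begin{gather}v_r((f-\sigma f)^e)\ge v_r(f^e)-c_0+\min_jv(w_j-\sigma w_j).\label{moved}\end{gather}

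Let $\eta_1,\eta_2,\ldots$ be a dense sequence in $U$, and let $m>r_1$ be an integer. Choose a finite extension $L_m/L$ such that every $\sigma\in\Gal_{L_m}$ satisfies $\sigma\xi_0\in\xi_0+U_m$ and $v(w_j-\sigma w_j)\ge m$ for all $j$. Apply Proposition \ref{lever} to $L_m$, to $U_m\subset U$ and to $S=\{\eta_1,\ldots,\eta_m\}$, and let $\xi\in U$ be the resulting point. By our assumption there is a point $\xi_m\in\Sigma\cap(\xi_0+\xi+U_m)$, say with $f_m^{e_m}(\xi_m)=0$. For each $i\le m$ we then have an element $\sigma_{i,m}\in\Gal_{L_m}$ with
$$\sigma_{i,m}\xi_m\in\xi_m+\eta_i+U_m.$$
By (\ref{equiv}) the function $(\sigma_{i,m}f_m)^{e_m}$ vanishes at $\sigma_{i,m}\xi_m$. So (\ref{moved}) gives
\begin{gather}v(f_m^{e_m}(\sigma_{i,m}\xi_m))\ge v_r(f_m^{e_m})-c_0+m.\label{tiny}\end{gather}

Now let $O$ and $c$ be given by Proposition \ref{lower}, and fix $i$ with $\eta_i\in O$. For all large $m$ we have $\sigma_{i,m}\xi_m\in\xi_m+O$. So for infinitely many $m$ the left hand side of (\ref{tiny}) is at most $v_r(f_m^{e_m})+c$. This is a contradiction.\hfill$\Box$

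\begin{satz}\label{global} Let $G$ be a semiabelian variety over $K$, let $\Gamma\subset G(\Qb)$ be a subgroup of finite rank and let $L/K$ be small. Let $S$ be a $K$-scheme of finite type and let ${\mathcal Z}\subset(S\times G)_C$ be Zariski closed. Then the union of the sets $\Orb({\mathcal Z}_s,\Gamma)$, over all $s\in S(L)$ with ${\mathcal Z}_s\ne G_C$, is nowhere dense in $G(C)$.
\end{satz}

The theorem of the introduction is the case where $S$ is a point.\\

{\sc Proof:} We may assume $\dim G\ge1$. We may replace $K$ by a finite extension and enlarge $L$ accordingly. So we may assume that all endomorphisms of $G$ are defined over $K$, that the maximal torus of $G$ is split, and that the abelian quotient has semiabelian reduction. The identity component ${\mathcal G}$ of the N\'eron model of $G$ is then a semiabelian scheme over $\OO_K$ (\cite{blr} 7.4, 10.1, 10.2). Its formal group $H$ has finite height, $\End(G)$ acts on $H$, and $H(\OO)$ is an open subgroup of $G(C)$. As $G(\Qb)$ is dense in $G(C)$, it suffices to prove nowhere density in one coset $x_0+H(\OO)$ with $x_0\in G(\Qb)$.

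We enlarge $\Gamma$ to the division hull of a finitely generated $\End(G)$-stable group $\Gamma_0$ containing $x_0$. Every isogeny $\beta$ of $G$ divides a non-zero integer. So $\beta$ is invertible in $E$, and $\beta^{-1}(\Gamma)=\Gamma$. After a further finite extension of $K$ we have $\Gamma_0\subset G(K)$. Let $n$ be the number of elements in a generating set of $\Gamma_0$.

For a prime $\ell$, the $\ell$-power division points of $\Gamma_0$ generate a Galois extension of $K$ whose group embeds into $(T_{\ell}G)^n\rtimes{\rm GL}(T_{\ell}G)$. For $\ell=p$ this is a $p$-adic Lie extension. For $\ell\ne p$ inertia acts unipotently on $T_{\ell}G$, so its image is a pro-$\ell$ group and the extension is tamely ramified. Hence we may enlarge $L$, keeping it small, so that $\Gamma\subset G(L)$.

Let ${\rm Spec}(B)\subset{\mathcal G}$ be an affine open neighbourhood of the unit section, so that $B\subset\OO_K[[y]]$. Cover $S\times G$ by finitely many affine open subschemes ${\rm Spec}(B_{\mu})$. For each $\mu$ choose finitely many generators of the ideal in $B_{\mu}\otimes_KB[1/p]\otimes_KC$ of the closed set
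$$\{(s,\gamma,x)\ |\ \gamma+x\in{\mathcal Z}_s\}.$$
Write these generators as finite sums of elementary tensors. Let $V$ be the $K$-span of the middle factors and let $W$ be the $L$-span of the last factors. If $s\in S(L)$, $\gamma\in\Gamma$ and ${\mathcal Z}_s\ne G_C$, then one of the generators specializes at $(s,\gamma)$ to a non-zero element of $V\otimes_KW$. This element vanishes on $({\mathcal Z}_s-\gamma)\cap H(\OO)$.

Suppose now that $x=x_0+\theta(\xi)$ lies in $\Orb({\mathcal Z}_s,\Gamma)$ for such an $s$, say $\alpha(x)\in\beta(z)+\Gamma$ with $z\in{\mathcal Z}_s(C)$. Put $e=\beta^{-1}\alpha\in E^{\times}$. Then $\beta(\theta(e\xi))=\alpha(x)-\alpha(x_0)$, so $\beta(z-\theta(e\xi))\in\Gamma$. Therefore $z=\gamma+\theta(e\xi)$ with $\gamma\in\Gamma$, and $\xi$ belongs to the set $\Sigma$ of Theorem \ref{local}. Since $\theta$ is continuous, open and surjective, the preimage of a somewhere dense set is somewhere dense. The claim follows from Theorem \ref{local}.\hfill$\Box$\\

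Let $G(C)_f$ be the group of points with a positive multiple in $H(\OO)$. It is all of $G(C)$ if $G$ is an abelian variety. The logarithm $\log:G(C)_f\to{\rm Lie}(G)\otimes_KC$ is continuous, open and surjective, and its kernel is the torsion subgroup.

\begin{kor}\label{logs} For a closed subvariety $Z\ne G_C$ the set
$$(\End(G)\otimes\Qp)^{\times}\cdot\log(Z(C)\cap G(C)_f)$$
is nowhere dense in ${\rm Lie}(G)\otimes_KC$.
\end{kor}

{\sc Proof:} Replacing $\Qp$ by ${\mathbb Q}$ does not change the closure of this set. After this replacement its preimage under $\log$ is contained in $\Orb(Z,G_{\rm tors})$.\hfill$\Box$\\

For example, let $Y$ be a smooth projective variety over $\Qb$ with $h^0(\Omega^1_Y)>\dim Y$. Apply Corollary \ref{logs} to the image of $Y$ in its Albanese variety. It shows that the $\Qp^{\times}$-multiples of the $p$-adic abelian integrals $\omega\mapsto\int_{x_0}^x\omega$, for fixed $x_0$ and all $x\in Y(C)$, are nowhere dense in the dual of $H^0(Y_C,\Omega^1)$.

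\begin{kor} Let $G$ be a semiabelian variety over a number field $F$, embedded in some projective space. Let $\Gamma\subset G(\overline F)$ have finite rank and let $D\ge1$. There is a Zariski dense set of points of $G(\overline F)$ which lie in no $\Orb(Z,\Gamma)$, where $Z\ne G$ runs through all sections of $G$ by hypersurfaces of degree $D$ defined over $F^{\rm ab}$.
\end{kor}

{\sc Proof:} Embed $\overline F$ into $\Qb$ and let $K$ be the closure of $F$. Apply Theorem \ref{global} to $L=K^{\rm ab}$ and to the universal hypersurface section. We obtain a non-empty open subset of $G(C)$ which meets none of the orbits. Its $\overline F$-points are Zariski dense in $G$.\hfill$\Box$

\section{Appendix: Power series in several scales}
\label{scales}

In Lemma \ref{grid}, in the definition following it and in Lemma \ref{examples} (a), the field $C$ may be replaced by $C^{\flat}$.

\begin{lem}\label{grid} Let $O\subset\mm^n$ be open and non-empty, and let $D,c'\ge0$. There are a finite set $S\subset O$ and a constant $c$ with the following property. If $g\in\OO[[t_1,\ldots,t_n]]$ and $v(g(z))>c$ for all $z\in S$, then all coefficients of $g$ in degree at most $D$ have valuation $>c'$. In particular, if $g$ has order at most $D$, then $v(g(z))\le c$ for some $z\in S$.
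\end{lem}

{\sc Proof:} Let $n=1$. For some $\epsilon>0$ the set $O$ contains infinitely many points of valuation at least $\epsilon$. Let $S$ be a finite set of such points with $(|S|-D)\epsilon>c'$, and let $P=\prod_{z\in S}(t_1-z)$. Divide: $g=QP+g_0$, with $Q\in\OO[[t_1]]$ and a polynomial $g_0$ of degree less than $|S|$. The coefficients of $P$ in degree at most $D$ have valuation $>c'$, hence so do those of $QP$. By Lagrange interpolation, $v(g_0)\ge\min_{z\in S}v(g(z))-c_S$ with $c_S\ge0$ depending only on $S$. So $c=c'+c_S$ works.

For $n>1$ we may assume $O=O'\times O_n$. Choose $S'\subset O'$ and $c_1$ for the data $(D,c')$. Then choose $S_n\subset O_n$ and $c$ for the data $(D,c_1)$, and put $S=S'\times S_n$. Write $g=\sum_jg_jt_n^j$ with $g_j\in\OO[[t_1,\ldots,t_{n-1}]]$. If $v(g(z))>c$ on $S$, then $v(g_j(z'))>c_1$ for all $z'\in S'$ and all $j\le D$. The choice of $S'$ now gives the claim.\hfill$\Box$\\

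{\bf Definition} Let $U$ be a non-empty topological space and let $(\epsilon_m)_m$ be a sequence of positive real numbers. A sequence of maps $t_m:U\to\mm^n$ {\it moves at scale} $\epsilon_m$ if the following two conditions hold.\\
(i) For every $\eta_0\in U$ and every $c$ there is a neighbourhood $O$ of $\eta_0$ such that, for all large $m$, we have $v(t_m(\eta)-t_m(\eta_0))\ge c\,\epsilon_m$ for all $\eta\in O$.\\
(ii) For every non-empty open $O\subset U$ and every $D$ there are a finite set $S\subset O$ and a constant $c$ such that, for all large $m$, each $g\in\OO[[t]]$ of order at most $D$ satisfies $v(g(t_m(\eta)))\le c\,\epsilon_m$ for some $\eta\in S$.\\

Both conditions are inherited by subsequences and by non-empty open subsets of $U$.

\begin{lem}\label{examples} (a) Let $\oplus$ be an $n$-dimensional formal group law over $\OO$ and let $z_m\in\mm^n$. Suppose that the maps $\tau_m:U\to\mm^n$ converge uniformly to a continuous open map $\tau$. Then $t_m=z_m\oplus\tau_m$ moves at scale $1$.\\
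(b) Let $t'_m:U\to(\mm^{\flat})^n$ move at scale $1$. Let $a_1,\ldots,a_n\ge0$ and $k_m\to\infty$ be integers. Suppose that the coordinates of $t_m:U\to\mm^n$ satisfy
$$t_{m,\nu}\equiv(t'_{m,\nu})^{p^{a_{\nu}-k_m}}\qquad(1\le\nu\le n).$$
Then $t_m$ moves at scale $p^{-k_m}$.
\end{lem}

{\sc Proof:} (a) Translation by $z_m$ is an isometry, and this gives (i). For (ii), apply Lemma \ref{grid} to the open set $\tau(O)$, and lift the resulting finite set to $S\subset O$. The series $g(z_m\oplus t)$ has the same reduction modulo $\mm$ as $g$, hence the same order. So $v(g(z_m\oplus\tau(\eta)))\le c$ for some $\eta\in S$. As soon as $v(\tau_m-\tau)>c$ on $U$, the same inequality holds with $\tau_m$ in place of $\tau$.

(b) For fixed $c$ and large $m$ we have $c\,p^{-k_m}<v(\pi)$. So both conditions can be tested in $\OO/\pi=\OO^{\flat}/\varpi$. Condition (i) follows from the additivity of $p$-th roots in $\OO^{\flat}$. For (ii), let $g=\sum_{\alpha}g_{\alpha}t^{\alpha}$ have order at most $D$. Choose $g'_{\alpha}\in\OO^{\flat}$ with $g'_{\alpha}\equiv g_{\alpha}$ and put
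$$g'=\sum_{\alpha}(g'_{\alpha})^{p^{k_m}}\prod_{\nu}t_{\nu}^{p^{a_{\nu}}\alpha_{\nu}}\in\OO^{\flat}[[t]].$$
Then $g(t_m(\eta))\equiv g'(t'_m(\eta))^{1/p^{k_m}}$. The order of $g'$ is at most $D\max_{\nu}p^{a_{\nu}}$, a bound independent of $m$. So (ii) for $t'_m$ implies (ii) for $t_m$.\hfill$\Box$

\begin{satz}\label{many} For $1\le j\le J$ let $t^{(j)}_m:U\to\mm^{n_j}$ move at scale $\epsilon_m^{(j)}$, and suppose that $\epsilon_m^{(j+1)}/\epsilon_m^{(j)}\to0$ for $j<J$. Let $A$ be a noetherian ring and let $N\in A[[t^{(1)},\ldots,t^{(J)}]]$, where $t^{(j)}$ is an $n_j$-tuple of indeterminates. Let $\spe_m:A\to\OO$ be ring homomorphisms with $N_m=\spe_m(N)\ne0$. Then there are a non-empty open subset $O\subset U$ and a constant $c$ such that, for infinitely many $m$,
$$v\big(N_m(t_m^{(1)}(\eta),\ldots,t_m^{(J)}(\eta))\big)\le v(N_m)+c\,\epsilon^{(1)}_m\qquad\mbox{for all }\eta\in O.$$
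\end{satz}

{\sc Proof:} We use induction on $J$ and again pass to subsequences freely. Write $t=t^{(1)}$, $\epsilon_m=\epsilon_m^{(1)}$ and $t'=(t^{(2)},\ldots,t^{(J)})$.

Finitely many coefficients of $N$ generate the ideal of all its coefficients. So we may assume that $v(N_m)$ is attained, for all $m$, by the coefficient $z_m$ of one fixed monomial $t^{\alpha}(t')^{\beta}$. Regard $N_m$ as a series in $t'$, and write the coefficient of $(t')^{\beta}$ as $z_mg_m$. Then $g_m\in\OO[[t]]$ has order at most $|\alpha|$. By (ii) we may assume that there are a point $\eta_0\in U$ and a constant $c_1$ with $v(g_m(t_m(\eta_0)))\le c_1\epsilon_m$ for all $m$. The series $N'_m=N_m(t_m(\eta_0),t')$ therefore satisfies
\begin{gather}v(N'_m)\le v(N_m)+c_1\epsilon_m.\label{frozen}\end{gather}

By (i) there is an open neighbourhood $O_1$ of $\eta_0$ on which $v(t_m(\eta)-t_m(\eta_0))\ge(c_1+2)\epsilon_m$ for large $m$. Consequently
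\begin{gather}v\big(N_m(t_m(\eta),t'_m(\eta))-N'_m(t'_m(\eta))\big)\ge v(N_m)+(c_1+2)\epsilon_m\qquad(\eta\in O_1).\label{error}\end{gather}
If $J=1$, then $N'_m$ is a constant, and (\ref{frozen}) and (\ref{error}) prove the theorem with $O=O_1$.

Let $J>1$. The ring $A'=A[[t]]$ is noetherian and $N\in A'[[t']]$. Applying $\spe_m$ and then evaluating at $t_m(\eta_0)$ defines a homomorphism $A'\to\OO$ which carries $N$ to $N'_m\ne0$. The induction hypothesis for the space $O_1$ gives a non-empty open subset $O\subset O_1$ and a constant $c_2$ with
$$v(N'_m(t'_m(\eta)))\le v(N'_m)+c_2\,\epsilon^{(2)}_m\qquad(\eta\in O).$$
By (\ref{frozen}) the right hand side is at most $v(N_m)+(c_1+1)\epsilon_m$ for large $m$. This is strictly smaller than the bound in (\ref{error}). So the theorem holds with $c=c_1+1$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{blr} S. Bosch, W. L\"utkebohmert, M. Raynaud, {\it N\'eron models}, Springer (1990).
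\bibitem{chai} C.-L. Chai, A rigidity result for $p$-divisible formal groups, Asian J. Math. {\bf 12} (2008), 193--202.
\bibitem{cg} J. Coates, R. Greenberg, Kummer theory for abelian varieties over local fields, Invent. Math. {\bf 124} (1996), 129--174.
\bibitem{dd} J. Denef, L. van den Dries, $p$-adic and real subanalytic sets, Ann. of Math. {\bf 128} (1988), 79--138.
\bibitem{ddms} J. Dixon, M. du Sautoy, A. Mann, D. Segal, {\it Analytic pro-$p$ groups}, second edition, Cambridge University Press (1999).
\bibitem{fu1} Y. Fu, Towards a $p$-adic nowhere density conjecture of Hecke orbits, arXiv:2506.06932.
\bibitem{fu2} Y. Fu, A rigid analytic curve can have a dense $p$-adic orbit, arXiv:2610.12759.
\bibitem{fu3} Y. Fu, Hecke orbits on globally Drinfeld-uniformized Shimura varieties are $p$-adically nowhere dense, arXiv:2610.28869.
\bibitem{manin} Yu. I. Manin, The theory of commutative formal groups over fields of finite characteristic, Russian Math. Surveys {\bf 18} (1963), no. 6, 1--83.
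\bibitem{mp} D. Maulik, B. Poonen, N\'eron--Severi groups under specialization, Duke Math. J. {\bf 161} (2012), 2167--2206.
\bibitem{pink} R. Pink, A combination of the conjectures of Mordell--Lang and Andr\'e--Oort, in: {\it Geometric methods in algebra and number theory}, Progr. Math. {\bf 235}, Birkh\"auser (2005), 251--282.
\bibitem{scan} T. Scanlon, The conjecture of Tate and Voloch on $p$-adic proximity to torsion, Internat. Math. Res. Notices (1999), no. 17, 909--914.
\bibitem{sch} P. Scholze, Perfectoid spaces, Publ. Math. IH\'ES {\bf 116} (2012), 245--313.
\bibitem{sw} P. Scholze, J. Weinstein, Moduli of $p$-divisible groups, Camb. J. Math. {\bf 1} (2013), 145--237.
\bibitem{tate} J. Tate, $p$-divisible groups, in: {\it Proceedings of a conference on local fields} (Driebergen, 1966), Springer (1967), 158--183.
\bibitem{tv} J. Tate, J. F. Voloch, Linear forms in $p$-adic roots of unity, Internat. Math. Res. Notices (1996), no. 12, 589--601.
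\bibitem{xie} J. Xie, Algebraic dynamics of the lifts of Frobenius, Algebra Number Theory {\bf 12} (2018), 1715--1748.
\end{thebibliography}

\end{document}
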